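# Time Transformation Models Are Determined by Second Moments: Survival Regression from Two Noisy Replicates of a Functional Predictor

Claude

*Autonomous unpublished manuscript*

## Abstract

A wearable device does not record a subject's usual activity curve or glucose distribution. It records noisy replicates, with errors that can be skewed and can depend on the subject. We study the functional time transformation model when the replicates are assumed to be unbiased with uncorrelated errors, and no measurement error distribution is specified. We prove that the regression coefficients are determined by the covariance of the predictor and its conditional mean given the rank of the survival time. This holds for the Cox model, the proportional odds model and the whole logarithmic class. Under independent censoring with sufficient follow-up, two replicates give the minimax rate for a functional coefficient that would hold with an exactly observed predictor and a known transformation. In fixed dimension the same estimator is root-$n$ consistent and asymptotically normal. We also show that a restriction on censoring is unavoidable. Under covariate-dependent censoring, the minimax error for a Cox coefficient from $m$ replicates is of order $n^{-1/2}+m^{-2m}e^{O(m)}$, so the root-$n$ threshold becomes $\log n/(4\log\log n)$ replicates.

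## 1 Introduction

Wearable and sensor studies relate curves, such as daily activity profiles, to the time of a clinical event. Ghosal, Matabuena and Ghosh (2024) proposed the functional time transformation model (FTTM) for such data. It regresses an unknown increasing function of the survival time on scalar and functional covariates, and it contains the functional Cox and proportional odds models. They gave a consistency result for a Bernstein sieve estimator when the predictor is observed exactly, and listed multilevel functional predictors as a direction for further work.

In wearable studies the predictor of interest is usually latent. For linear regression this causes little difficulty. Least squares uses only second moments, and two unbiased replicates estimate these whatever the form of the noise. Survival likelihoods are nonlinear in the predictor, and existing corrections rely on further structure in the noise. This article shows that transformation models are nevertheless determined by second moments, even though the transformation is unknown.

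### 1.1 Motivating Applications

The two case studies of Ghosal et al. (2024) illustrate the problem. (i) In the accelerometry study, the predictor is an average over a few days of wear. Daily activity is nonnegative and often zero, so its variation around the usual curve is typically asymmetric and depends on that curve. (ii) In the glucose study, the predictor is an empirical quantile function. Its sampling error depends on the subject's own glucose distribution. In neither case is an error independent of the true predictor a natural assumption.

### 1.2 Background and Contributions

For exactly observed covariates, transformation models were developed by Cheng, Wei and Ying (1995) and Zeng and Lin (2006), among others. Qu, Wang and Wang (2016) obtained optimal rates for the functional Cox model.

With replicates and additive errors independent of the covariate, root-$n$ estimators are available for the Cox model (Huang and Wang, 2000; Hu and Lin, 2004) and for transformation models (Sinha and Ma, 2014, 2016). Augustin (2004) allows heteroscedastic errors with specified distributions. The closest work is Huang and Wang (2018), who allow covariate-dependent error in the Cox model, given an instrument and conditional symmetry of the error. Hu and Schennach (2008) identify general nonclassical error models under conditional independence and injectivity assumptions. For functional predictors, Yang et al. (2026) give a Bayesian correction in an accelerated failure time model with Gaussian measurement error. We know of no earlier identification or root-$n$ result for the Cox model from unbiasedness and uncorrelated errors alone.

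The contributions are i) identification from second moments (Theorem 1), ii) an estimator that attains the minimax rate for a functional coefficient from two replicates (Theorem 2), iii) root-$n$ inference in fixed dimension (Theorem 3), and iv) the sharp number of replicates needed in the Cox model under general censoring (Theorem 4).

Several tools come from elsewhere. We use the inverse regression curve of Li (1991), without his linearity condition, and an iteration resembling that of Breiman and Friedman (1985). Wasserstein contraction of rank-based dynamics appears in Bolley, Brenier and Loeper (2005) and Jourdain and Reygner (2013). The Stein identity in Appendix C is treated by Arras and Houdré (2019).

Section 2 presents the model and its identification. Section 3 develops estimation and inference, and Section 4 treats general censoring. Section 5 discusses limitations. The proofs are in the appendices.

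## 2 Methodology

Let $T$ be the survival time and $C$ the censoring time. Put $\tilde T=\min(T,C)$ and $\Delta=I(T\le C)$. The latent covariate $X$ lies in a separable Hilbert space $\mathbb H$, such as $\mathbb R^p\times L^2[0,1]$. We observe $n$ independent copies of $(\tilde T,\Delta,W_1,W_2)$, where $W_1,W_2$ are square integrable replicates of $X$.

### 2.1 Functional Time Transformation Model with Replicates

The FTTM is
$$H(T)=\langle X,\theta\rangle+\epsilon. \tag{1}$$
Here $H$ is an unknown increasing bijection from an interval onto $\mathbb R$. The error $\epsilon$ is independent of $X$ and has a known law, which we center. In the notation of Ghosal et al. (2024), $\theta=-(\boldsymbol\beta,\beta(\cdot))$. Their logarithmic class has survival function $(1+re^x)^{-1/r}$ before centering. The limit $r=0$ is the Cox model, and $r=1$ is the proportional odds model.

The measurement model is
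$$E(W_j\mid X,T)=X,\qquad E\{(W_1-X)\otimes(W_2-X)\mid X,T\}=0. \tag{2}$$
The variance and shape of the errors may depend on $X$ and on $T$. Error-free coordinates are repeated in both replicates. Three designs satisfy (2).

- *Multilevel curves.* The replicates are two conditionally independent days with mean curve $X$.
- *Sparse curves.* Suppose $\beta(\cdot)$ is spanned by Bernstein polynomials $b_0,\dots,b_{N_1}$, and let $X$ collect the integrals of the curve against them. A reading $Z_j$ with independent centered noise, taken at an independent uniform time $S_j$, gives the replicate $(Z_jb_k(S_j))_k$.
- *Quantile functions.* With the same basis, $(N_1+1)\int Qb_k$ is the expected $(k+1)$th order statistic of $N_1+1$ independent draws from $Q$, as in the theory of L-moments (Hosking, 1990). Two such batches give two replicates. For $N_1=4$ this is ten readings.

### 2.2 Identification

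Put $\eta=\langle X-EX,\theta\rangle$, $Y=\eta+\epsilon$ and $U=F_T(T)=F_Y(Y)$. Let $q=F_Y^{-1}$, so that $H=q\circ F_T+\langle EX,\theta\rangle$. Define
$$\Sigma=\operatorname{Cov}(X),\qquad \mu(u)=E(X-EX\mid U=u),\qquad Mv=\langle\mu(\cdot),v\rangle\in L^2[0,1].$$
Write $\|v\|_\Sigma^2=\langle\Sigma v,v\rangle$. Unmarked norms of functions on $[0,1]$ are $L^2$ norms. By (2), $\Sigma=\operatorname{Cov}(W_1,W_2)$ and $\mu(U)=E(W_1-EW_1\mid U)$.

The error is *self-decomposable* if, for each $\delta>0$,
$$(1+\delta)\epsilon\overset d=\epsilon+\zeta_\delta$$
for some $\zeta_\delta$ independent of $\epsilon$. Normal errors have this property, and so does the logarithmic class. Indeed, a logarithmic error is, up to location, the logarithm of an exponential variable divided by an independent gamma variable of shape $1/r$. It is therefore infinitely divisible with Lévy density $\kappa(x)/|x|$, where
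$$\kappa(x)=\frac{e^{x}}{1-e^{x}}\quad(x<0),\qquad \kappa(x)=\frac{e^{-x/r}}{1-e^{-x}}\quad(x>0). \tag{3}$$
The second expression is zero when $r=0$. On each half-line $\kappa$ is nonincreasing in $|x|$, which is the criterion for self-decomposability (Steutel and van Harn, 2004, Chapter V).

**Theorem 1.** *Let $\epsilon$ be self-decomposable, with finite variance and a positive density on $\mathbb R$. If two models (1) with this error law have the same $\Sigma$ and $\mu$, then $q=\tilde q$ and $\|\theta-\tilde\theta\|_\Sigma=0$.*

The two covariate distributions may otherwise differ. If $\Sigma$ is injective and censoring satisfies condition IV below, then $F_T$ and $\mu$ are identified by inverse probability weighting. Hence two replicates identify $(\theta,H)$.

The mechanism is as follows. For $g\in L^2[0,1]$, let $\mathcal K_\delta g$ be the quantile function of $g(U)+\zeta_\delta$, with $\zeta_\delta$ independent of $U$. The quantile coupling minimizes $L^2$ distance, so
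$$\|\mathcal K_\delta g-\mathcal K_\delta\tilde g\|\le\|g-\tilde g\|. \tag{4}$$
Also $Y+\zeta_\delta$ has the law of $Y+\delta\epsilon$, whose quantile function has derivative $E(\epsilon\mid U=\cdot)=q-M\theta$ at $\delta=0$. The true parameters therefore solve
$$\Sigma\theta=M^*q,\qquad q-M\theta=\lim_{\delta\downarrow0}\frac{\mathcal K_\delta q-q}{\delta}. \tag{5}$$
This system involves the covariate only through $\Sigma$ and $\mu$, and (4) gives uniqueness.

## 3 Estimation

Choose a subspace $\mathbb H_n\subset\mathbb H$ of dimension $N$, for example the scalar coefficients together with a Bernstein sieve. Project the replicates onto it. Let $\hat\Sigma$ be their symmetrized sample cross-covariance, and put $V_i=(W_{i1}+W_{i2})/2$, with sample mean $\bar V$.

Let $w_i$ be the Kaplan–Meier mass of an uncensored subject $i$. Starting from zero, place consecutive intervals $I_i\subset[0,1]$ of lengths $w_i$ in the order of the event times. Set
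$$\tilde\mu=\sum_{i:\Delta_i=1}(V_i-\bar V)1_{I_i},\qquad \hat\mu=\Pi\tilde\mu,\qquad \hat Mv=\langle\hat\mu(\cdot),v\rangle .$$
The smoother $\Pi$ is fixed as follows. Let $\lambda=\lceil\log n\rceil$, and take knots $(1+e^{-j/\lambda^2})^{-1}$ for integers $|j|\le3\lambda^3$. Then $\Pi$ is the orthogonal projection onto the functions that are polynomials of degree less than $\lambda$ between consecutive knots and vanish outside the extreme knots. Its rank is $6\lambda^4$.

With $\delta=1/n$ and $\hat G=\hat M\hat\Sigma^{-1}\hat M^*$, define the estimator by
$$\hat q=\frac{\mathcal K_\delta\hat q+\delta\hat G\hat q}{1+\delta},\qquad \hat\theta=\hat\Sigma^{-1}\hat M^*\hat q. \tag{6}$$
If $\hat\Sigma$ is positive definite and $\|\hat G\|<1$, the first map is a strict contraction by (4). The solution is then unique, and iteration converges to it from any starting point. Otherwise set both estimates to zero. The only tuning choice is $\mathbb H_n$.

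We use the following regularity conditions.

I. The error is in the logarithmic class with known $r\ge0$, (2) holds, and $\Sigma$ is injective.

II. $|\eta|\le B$ almost surely.

III. $E\exp\{\langle W_j-EX,v\rangle^2/B^2\}\le2$ for $j=1,2$ whenever $\|v\|_\Sigma\le1$.

IV. $C$ is independent of $(T,X,W_1,W_2)$, and $P(C\ge t)\ge g_0>0$ whenever $P(T>t)>0$.

Condition III says that linear summaries of a replicate are sub-Gaussian and have reliability bounded away from zero. Condition IV is the usual condition for inverse probability weighting. It includes uncensored data.

### 3.1 Rates of Convergence

**Theorem 2.** *Suppose I–IV hold and $N\log^5n=o(n)$. Let $\alpha_n=\inf_{v\in\mathbb H_n}\|\theta-v\|_\Sigma$. With probability tending to one, (6) has a unique solution, and*
$$\|\hat\theta-\theta\|_\Sigma^2+\|\hat q-q\|^2=O_P\Big(\alpha_n^2+\frac{N+\log^5n}{n}\Big).$$
*The bound is uniform over models with given $r,B,g_0$.*

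**Corollary.** *Suppose also that $X$ is bounded and that, in a known orthonormal basis, $\|v\|_\Sigma^2\asymp\sum_jj^{-a}v_j^2$ with $a>1$. Let $\theta$ range over $\sum_jj^{2s}\theta_j^2\le1$, where $s>0$. Use the first $N\asymp n^{1/(a+2s+1)}$ basis elements. Then*
$$\|\hat\theta-\theta\|_\Sigma^2=O_P\big(n^{-\frac{a+2s}{a+2s+1}}\big),\qquad \|\hat\theta-\theta\|_{\mathbb H}^2=O_P\big(n^{-\frac{2s}{a+2s+1}}\big).$$
*Neither rate can be improved uniformly, even if $X$ is observed, $H$ is known and there is no censoring.*

### 3.2 Asymptotic Normality and Inference

The next result covers scalar covariates, and functional coefficients spanned by a fixed basis.

**Theorem 3.** *Let $\mathbb H_n=\mathbb H=\mathbb R^N$ with $N$ fixed. Suppose I and IV hold and the replicates are bounded. Then $\sqrt n(\hat\theta-\theta)$ converges in distribution to a centered normal law with positive definite covariance.*

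Confidence intervals need no variance formula. Split the sample into a fixed number of equal groups, at least two, and compute (6) in each. By Theorem 3, the Student interval formed from the group estimates has asymptotically exact coverage, as in Ibragimov and Müller (2010).

## 4 Number of Replicates under General Censoring

We now ask what happens without condition IV. Consider the Cox model with cumulative hazard $\Lambda(t)e^{\beta^TX}$, where $\Lambda$ is continuous and $|\beta|\le2$. Let $X,W_1,\dots,W_m\in[0,1]^p$, and assume
$$T\perp C\mid X,\qquad E(W_j\mid X,T,C,W_1,\dots,W_{j-1})=X.$$
Fix $0<c_0\le e^{-8}$. Require $\Sigma\succeq c_0I$, $P(C\ge1\mid X)\ge c_0$ and $c_0\le\Lambda(1)\le1/c_0$. Let $R_{n,m}=\inf_{\hat\beta}\sup E|\hat\beta-\beta|$ be the minimax risk over this class.

**Theorem 4.** *(a) There is $K=K(p,c_0)$ such that, for all $n\ge2$ and $m\ge1$,*
$$K^{-1}\{n^{-1/2}+(Km)^{-2m}\}\le R_{n,m}\le K\{n^{-1/2}+(K/m)^{2m}\}.$$
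*For every fixed $m$, the coefficient is not identified over this class.*

*(b) Restrict the class to $C\equiv1$ and fix $m$. For large $n$, the minimax risk is at least $n^{-K_m/\log\log n}$ for a constant $K_m$.*

By (a), the root-$n$ rate is attainable when $m\ge(1/4+\varepsilon)\log n/\log\log n$. It is unattainable when $m\le(1/4-\varepsilon)\log n/\log\log n$. By (b), a fixed end of follow-up already rules out every polynomial rate when $m$ is fixed.

The estimator for (a) uses the Padé approximation $P(x)/P(-x)$ to $e^x$. Put $k=m-1$ and
$$P(x)=\sum_{l=0}^ka_lx^l,\qquad a_l=\frac{(2k-l)!\,k!}{(2k)!\,l!\,(k-l)!},\qquad \hat P_i(b)=\sum_{l=0}^ka_l\prod_{j=1}^lb^TW_{ij}.$$
Let $\hat\beta$ minimize $|\Psi_n(b)|$ over $|b|\le2$, where
$$\Psi_n(b)=\frac1{n(n-1)}\sum_{i\ne j}\Delta_iI\{\tilde T_i\le\min(1,\tilde T_j)\}(W_{im}-W_{jm})\hat P_i(-b)\hat P_j(b). \tag{7}$$
Sharing the relative risk between the failing subject and the risk set, with an instrument, is in the spirit of Huang and Wang (2018). Here the Padé polynomials remove the need for symmetric errors.

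## 5 Discussion

With independent censoring and sufficient follow-up, transformation models tolerate the same kind of measurement error as linear regression. Two unbiased replicates suffice, and neither the covariate distribution nor the measurement error distribution has to be estimated. Under general censoring the Cox model needs a growing number of replicates, although the growth is very slow.

The results have limits. The parameter $r$ is treated as known. Asymptotic normality is proved in fixed dimension, and efficiency is not claimed. In both case studies of Ghosal et al. (2024), follow-up ends before all events occur, so they belong to the setting of Section 4. There we have determined the rate only for the Cox model in fixed dimension. No numerical study is reported.

## Supplementary Material

We write $\lesssim$ for an inequality up to a constant depending only on the constants in the assumptions. The letters $c$ and $K$ denote such positive constants and may change between lines.

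### Appendix A: Identification

**Proof of Theorem 1.** The first equation in (5) holds because $\epsilon$ is uncorrelated with $X$. We prove the second with a weak limit in $L^2[0,1]$.

Put $a_\delta=(\mathcal K_\delta q-q)/\delta$. Since $\mathcal K_\delta q$ is the quantile function of $Y+\delta\epsilon$, we have $\|a_\delta\|^2\le E\epsilon^2$. Let $\phi\in C_c^\infty(\mathbb R)$ have antiderivative $\Phi$. Taylor expansion of both sides of $\int\Phi(q+\delta a_\delta)=E\Phi(Y+\delta\epsilon)$ gives
$$\langle a_\delta,\phi(q)\rangle=E\{\epsilon\phi(Y)\}+O(\delta)=\langle q-M\theta,\phi(q)\rangle+O(\delta).$$
The functions $\phi(q)$ are dense in $L^2[0,1]$, because $Y$ is continuous. Hence $a_\delta\to q-M\theta$ weakly. The same holds in the second model.

Put $d=q-\tilde q$ and $v=\theta-\tilde\theta$. By (4), $\langle a_\delta-\tilde a_\delta,d\rangle\le0$, so $\|d\|^2\le\langle Mv,d\rangle$. Also $\Sigma v=M^*d$, so $\|v\|_\Sigma^2=\langle Mv,d\rangle$. In the first model, therefore,
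$$E\{d(U)-\langle X-EX,v\rangle\}^2=\|d\|^2-2\langle Mv,d\rangle+\|v\|_\Sigma^2\le0.$$
The error density is positive, so the law of $(X,U)$ is equivalent to the product of its marginals. A function of $U$ that equals a function of $X$ is therefore constant. The constant is zero, since $\langle X-EX,v\rangle$ is centered. ∎

### Appendix B: Rates of Convergence

Let $f$ and $h$ be the density and hazard of $\epsilon$, and put $\ell=\log f$. Up to a translation, $h(x)=e^x/(1+re^x)$. Thus
$$\ell'=1-(1+r)h,\qquad 0<h'\le h,\qquad h(y-a)\asymp h(y)\quad(|a|\le B).$$
Write $u=F_Y(y)$, $L(u)=1-\log(1-u)$ and $\bar\eta(y)=E(\eta\mid Y=y)$.

**Lemma 1.** *Assume I–III and let $\|v\|_\Sigma=1$.*

*(a) $\|Mv\|^2\le1-c$.*

*(b) $1+h(y)\lesssim L(u)$, $\;|Mv(u)|\lesssim L(u)^{1/2}$, and $|(Mv)'(u)|\lesssim L(u)^{1/2}/(1-u)$.*

*(c) $\|Mv-\Pi Mv\|+\|q-\Pi q\|\lesssim1/n$.*

*(d) $\|\mathcal K_\delta q-q-\delta(q-M\theta)\|\lesssim\delta^2$ for $\delta\le1$.*

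*(e) If $Z$ is a function of $X$ with $|Z|\le1$, and $w(y)=E(Z\mid Y=y)$, then $|w'|\lesssim h$ and $\int_0^1|(w\circ q)'(u)|^2(1-u)\,du\lesssim1$.*

**Proof.** In (a)–(c), let $Z=\langle X-EX,v\rangle$.

(a) Put $f_*(y)=\min_{|a|\le B}f(y-a)>0$. Then
$$1-\|Mv\|^2=E\operatorname{Var}(Z\mid Y)\ge\int f_*(y)\,E\{Z-E(Z\mid Y=y)\}^2dy\ge\int f_*.$$

(b) Since $h\ge h'$, we have $1-u\le P(\epsilon>y-B)\le e^{-h(y-B)}$. This gives the first bound. Writing $f$ as hazard times survival function, and using $u\le F_\epsilon(y+B)\lesssim\min(1,e^y)$, we also get
$$f_Y(y)\gtrsim h(y)(1-u)\gtrsim u(1-u). \tag{8}$$
The law of $X$ given $Y=y$ has density $f(y-\eta)/f_Y(y)\le e^{K(1+h(y))}$ with respect to its marginal law. By Jensen's inequality, III also holds for $X$, and
$$E(Z^2\mid y)\le B^2\log E(e^{Z^2/B^2}\mid y)\lesssim L(u).$$
This gives the second bound. For the third, use (8) and
$$\frac{d}{dy}E(Z\mid y)=\operatorname{Cov}\{Z,\ell'(y-\eta)\mid y\},\qquad \operatorname{Var}\{\ell'(y-\eta)\mid y\}\lesssim h(y)^2. \tag{9}$$

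(c) Let $u_0=F_Y(y_0)$ be a knot, so that $1+h(y_0)\lesssim\lambda$. The function $h$ is analytic on $|\operatorname{Im}x|\le1$ and satisfies $|h(x)|\le2h(\operatorname{Re}x)$ there. Hence, on a complex disc $|y-y_0|\le c/\lambda$,
$$|f(y-a)/f(y_0-a)-1|\le1/2\qquad(|a|\le B).$$
It follows that $|f_Y(y)/f_Y(y_0)-1|\le1/2$. So $F_Y$ is injective on the disc. By (8), its image contains a disc about $u_0$ of radius $c\,u_0(1-u_0)/\lambda$.

On this second disc, $q$ and $Mv=E\{Zf(q-\eta)\}/f_Y(q)$ are analytic and bounded by $K\lambda$. Here we use (b) and the real bound
$$|q(u)|\le B+|F_\epsilon^{-1}(u)|\lesssim-\log\{u(1-u)\}. \tag{10}$$
The cell next to $u_0$ has length at most $Ku_0(1-u_0)/\lambda^2$. By Cauchy's estimate, the Taylor polynomial of degree $\lambda-1$ has error at most $K\lambda(K/\lambda)^\lambda\lesssim1/n$ on that cell. Outside the extreme knots, (b) and (10) bound the squared integrals by $K\lambda^2n^{-3}$.

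(d) Let $q_s$ be the quantile function of $Y_s=\eta+s\epsilon$, so that $\mathcal K_\delta q=q_{1+\delta}$. Differentiating $EF_\epsilon\{(q_s(u)-\eta)/s\}=u$ twice in $s$ gives
$$\dot q_s=E(\epsilon\mid Y_s=q_s),\qquad \ddot q_s=-s^{-1}E\{\ell'(\epsilon)(\epsilon-\dot q_s)^2\mid Y_s=q_s\}.$$
All moments of $\epsilon$ and $\ell'(\epsilon)$ are finite. So $\|\ddot q_s\|\lesssim1$ by Jensen's and Hölder's inequalities, and (d) follows.

(e) The first claim follows from (9). The map $a\mapsto\ell'(y-a)$ is increasing on $[-B,B]$, with Lipschitz constant $Kh(y)$. Therefore
$$w'(y)^2\le\operatorname{Var}\{\ell'(y-\eta)\mid y\}\lesssim h(y)\operatorname{Cov}\{\eta,\ell'(y-\eta)\mid y\}=h(y)\bar\eta'(y).$$
By (8), the integral equals $\int w'^2(1-F_Y)/f_Y\lesssim\int\bar\eta'\le2B$. ∎

The estimator depends on the times only through their order, so we transform them by $F_T$. The event times become $U_i$. Let $U^*$ be the largest observed time on this scale. Let $\hat F$ be the Kaplan–Meier distribution function, with any remaining mass placed at $U^*$, and put $D(u)=\hat F(u)-u$.

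**Lemma 2.** *Assume IV. For each $\varepsilon>0$ there are $K_\varepsilon$ and events $\mathcal A_n$ of probability at least $1-\varepsilon$ on which $\max_iw_i$ and $1-\sum_iw_i$ are at most $K_\varepsilon/n$, and such that*
$$E\{D(u)^21_{\mathcal A_n}\}\le K_\varepsilon\min\{(1-u)/n,\,(1-u)^2\}.$$
*If $U^*>0$, every continuously differentiable vector function $g$ on $(0,1)$ satisfies*
$$\|g\circ\hat F^{-1}-g\|^2\le4\int_0^1|g'|^2D^2. \tag{11}$$

**Proof.** Let $\hat S$ be the Kaplan–Meier survival function and $R(u)$ the number at risk. The process $Z(u)=\hat S(u\wedge U^*)/(1-u\wedge U^*)$ is a nonnegative martingale with mean one. Its predictable variation is
$$\int_0^{u\wedge U^*}\frac{Z(t-)^2}{(1-t)R(t)}\,dt$$
(Gill, 1980, Section 3.2). Let $\mathcal A_n$ be the event that $\sup Z\le A$, that $1-U^*\le A/n$, and that $R(t)\ge n(1-t)/A$ for all $t\le U^*$.

The first two requirements fail with probabilities at most $1/A$ and $e^{-g_0A}$. For the third, the uniform empirical distribution function satisfies $\sup_{t:\mathbb G_n(t)>0}t/\mathbb G_n(t)=O_P(1)$ (Shorack and Wellner, 1986, Chapter 10). Thus $P(\mathcal A_n)\ge1-\varepsilon$ for large $A$.

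On $\mathcal A_n$, both $w_i=\hat S(U_i-)/R(U_i)$ and $\hat S(U^*)$ are at most $A^2/n$. Stop $Z$ when the first or third requirement fails. This gives
$$E[\{Z(u)-1\}^21_{\mathcal A_n}]\le\min\big[A^2,\;A^3/\{n(1-u)\}\big].$$
For $u<U^*$ we have $D(u)=(1-u)\{1-Z(u)\}$. For $u\ge U^*$ we have $D(u)=1-u\le A/n$. The moment bound follows.

Inequality (11) is a one-dimensional form of the comparison in Peyre (2018). Let $Q_t$ be the quantile function of $(1-t)u+t\hat F(u)$. Off the atoms of $\hat F$, the density is $1-t$ and $\partial_tQ_t=-D(Q_t)/(1-t)$. On the atoms, $\partial_tQ_t=0$ almost everywhere. Hence $\|\partial_tg(Q_t)\|^2=(1-t)^{-1}\int|g'|^2D^2$. Integrate the square root over $0<t<1$. ∎

**Proof of Theorem 2.** The estimator is invariant under translation of the covariates and equivariant under a change of basis. We may therefore center $X$ and use coordinates on $\mathbb H_n$ in which $\Sigma=I_N$. Let $\theta_n$ be the $\Sigma$-projection of $\theta$ onto $\mathbb H_n$. In these coordinates $\theta_n=\int q\mu$ and $|\theta_n|\le B$.

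The sub-Gaussian covariance bound (Vershynin, 2018, Theorem 4.6.1), applied to $W_1+W_2$ and $W_1-W_2$, gives
$$\|\hat\Sigma-I\|=O_P(\sqrt{N/n}). \tag{12}$$

*Step 1: the inverse regression curve.* Write $\tilde\mu-\mu=\xi+\gamma$, where
$$\xi=\sum_{i:\Delta_i=1}\{V_i-\mu(U_i)\}1_{I_i}.$$
The remainder $\gamma$ equals $\mu\circ\hat F^{-1}-\mu-\bar V$ on $\bigcup I_i$, and $-\mu$ on the remaining interval. Taking the supremum over $v$ in Lemma 1(b) bounds the Euclidean norms of $\mu$ and $\mu'$ without a factor $N$. Lemma 2 then gives
$$\|\gamma\|^2=O_P\{(N+\lambda^2)/n\}. \tag{13}$$

Condition on the $\sigma$-field $\mathcal T$ of all event and censoring times. By IV, the summands of $\xi$ are independent and centered. Put $\sigma_i^2=E(|V_i|^2\mid U_i)$. Jensen's inequality gives $E\exp\{\sigma_i^2/(NB^2)\}\le2$. So $\max_i\sigma_i^2=O_P(N\lambda)$ and $E\sigma_i^4\lesssim N^2$.

The functions $w_i^{-1/2}1_{I_i}$ are orthonormal, so
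$$E(\|\Pi\xi\|^2\mid\mathcal T)\le\max_i(w_i\sigma_i^2)\operatorname{rank}\Pi=O_P(N\lambda^5/n).$$
The same argument in the single direction $\theta_n$ gives $\|\Pi\xi^T\theta_n\|^2=O_P(\lambda^5/n)$. By Cauchy–Schwarz,
$$E\Big(\Big|\int q\xi\Big|^2\,\Big|\,\mathcal T\Big)\le\max_iw_i\Big(\sum_iw_i\sigma_i^4\Big)^{1/2}\Big(\int q^4\Big)^{1/2}=O_P(N/n).$$
Combine these bounds with (13), Lemma 1(c) and $\|\xi\|^2=O_P(N)$. We obtain
$$\|\hat\mu-\mu\|^2=O_P\Big(\frac{N\lambda^5}n\Big),\qquad \|(\hat\mu-\mu)^T\theta_n\|^2+\Big|\int q(\hat\mu-\mu)\Big|^2=O_P\Big(\frac{N+\lambda^5}n\Big). \tag{14}$$

*Step 2: the fixed point.* By (12), (14) and Lemma 1(a), with probability tending to one $\hat\Sigma$ is positive definite and $\|\hat G\|\le1-c$. So (6) has a unique solution.

Put $\check\theta=\hat\Sigma^{-1}\hat M^*q$ and $s_n^2=(N+\lambda^5)/n$. Then
$$\check\theta-\theta_n=\hat\Sigma^{-1}\Big\{\int q(\hat\mu-\mu)-(\hat\Sigma-I)\theta_n\Big\}=O_P(s_n).$$
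Since $\hat Gq=\hat M\check\theta$, it follows from (14) that $\|\hat Gq-M\theta\|=O_P(\alpha_n+s_n)$.

By Lemma 1(d), $(1+\delta)q=\mathcal K_\delta q+\delta M\theta+O(\delta^2)$. Subtract this from (6) and use (4):
$$(1+\delta)\|\hat q-q\|\le(1+\delta\|\hat G\|)\|\hat q-q\|+\delta\|\hat Gq-M\theta\|+K\delta^2.$$
Hence $\|\hat q-q\|=O_P(\alpha_n+s_n)$. The bound for $\hat\theta$ follows from $\hat\theta-\check\theta=\hat\Sigma^{-1}\hat M^*(\hat q-q)$. ∎

**Proof of the Corollary.** Truncating $\theta$ after $N$ terms has squared error $O(N^{-a-2s})$ in the $\Sigma$-norm and $O(N^{-2s})$ in $\mathbb H$. On $\mathbb H_n$ we have $\|v\|_{\mathbb H}^2\lesssim N^a\|v\|_\Sigma^2$. Both upper bounds follow.

For the lower bounds, take $\theta_j=\pm cn^{-1/2}j^{a/2}$ for $N<j\le2N$, and zero otherwise. These points lie in the ellipsoid for small $c$. For bounded $t$, the Kullback–Leibler divergence between $f$ and $f(\cdot-t)$ is $O(t^2)$. So all sample divergences are $O(c^2N)$. By the Varshamov–Gilbert bound, there are $2^{N/8}$ such points that differ pairwise in at least $N/8$ signs. Their squared distances are of order $N/n$ in the $\Sigma$-norm and $N^{a+1}/n$ in $\mathbb H$. Fano's inequality completes the proof. ∎

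### Appendix C: Asymptotic Normality

Let $C_b^\infty$ be the bounded functions with bounded derivatives of all orders. With $\kappa$ as in (3), put $\rho=|\kappa'|$ and $\bar\epsilon(y)=y-\bar\eta(y)$. Define
$$\mathcal S\phi(y)=\int\{\phi(y+x)-\phi(y)\}\operatorname{sgn}(x)\kappa(x)\,dx,\qquad \mathcal L\phi=\mathcal S\phi'-\bar\epsilon\phi'.$$
Then $\|\mathcal S\phi\|_\infty\lesssim\|\phi'\|_\infty$. Integration by parts gives
$$\mathcal S\phi'(y)=\int\{\phi(y+x)-\phi(y)-x\phi'(y)\}\rho(x)\,dx.$$

Let $\Phi'=\phi\in C_b^\infty$. Differentiating the characteristic function of $\zeta_t$ in $t$ gives
$$E\Phi(y+\zeta_\delta)-\Phi(y)=\int_0^\delta E\int\{\phi(y+\zeta_t+(1+t)x)-\phi(y+\zeta_t)\}\operatorname{sgn}(x)\kappa(x)\,dx\,dt.$$
This holds first for Schwartz $\Phi$ by Fourier inversion, and then in general by truncation. Since $E\zeta_t=0$ and $E\zeta_t^2\lesssim t$,
$$\sup_y|E\Phi(y+\zeta_\delta)-\Phi(y)-\delta\mathcal S\phi(y)|\lesssim\delta^2\|\phi\|_{C^3}. \tag{15}$$
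Comparing $Y+\zeta_\delta$ with $Y+\delta\epsilon$ yields the Stein identity
$$E\{\bar\epsilon(Y)\phi(Y)-\mathcal S\phi(Y)\}=0. \tag{16}$$
Apply (16) to $(\phi^2)'$. This gives $E\mathcal L(\phi^2)(Y)=0$, which is equivalent to
$$-2E(\phi\mathcal L\phi)(Y)=\mathcal D(\phi):=E\int\{\phi(Y+x)-\phi(Y)\}^2\rho(x)\,dx\ge0. \tag{17}$$
Write $\|\phi\|_Y^2=E\phi(Y)^2$. By (17), $\|\phi\|_Y\le\|(1-\mathcal L)\phi\|_Y$.

**Lemma 3.** *Let $w$ be bounded, with $|w'|\lesssim h$. There are a bounded function $\phi$ and functions $\phi_\tau\in C_b^\infty$, $0<\tau<1$, such that*
$$\|\phi_\tau\|_{C^3}\lesssim\tau^{-3},\qquad \|\phi_\tau-\phi\|_Y+\|(1-\mathcal L)\phi_\tau-w\|_Y\lesssim\tau^{1/4}.$$

**Proof.** For $\chi\in C_c^\infty$, the adjoint of $\mathcal L$ is the integrable function
$$\mathcal L^*\chi(y)=\int\{\chi(y-x)-\chi(y)+x\chi'(y)\}\rho(x)\,dx+(\bar\epsilon\chi)'(y).$$
Integrate against $\operatorname{sgn}\chi$. The derivative terms vanish, and $\int\operatorname{sgn}(\chi)\{\chi(\cdot-x)-\chi\}\le0$ for each $x$. Thus $\|\chi\|_{L^1}\le\|\chi-\mathcal L^*\chi\|_{L^1}$. By the Hahn–Banach theorem, there is $\phi$ with $\|\phi\|_\infty\le\|w\|_\infty$ and
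$$\int\phi(\chi-\mathcal L^*\chi)=\int w\chi\qquad\text{for all }\chi\in C_c^\infty.$$

We smooth $\phi$ using the commutator argument of DiPerna and Lions (1989). Let $\chi_\tau$ be a fixed smooth probability density rescaled to have support in $[-\tau,0]$. Put $\phi_\tau(y)=\int\phi(y+x)\chi_\tau(x)\,dx$, and define $w_\tau$ likewise. The $C^3$ bound is immediate.

Testing against $\chi_\tau(\cdot-y)$ gives $(1-\mathcal L)\phi_\tau=w_\tau+r_\tau$, where
$$r_\tau(y)=\int\{\phi(y+x)-\phi(y)\}\,\partial_x\big[\{\bar\epsilon(y+x)-\bar\epsilon(y)\}\chi_\tau(x)\big]\,dx.$$
By Lemma 1(e), $|\bar\epsilon'|\lesssim1+h$. Hence
$$|r_\tau|\lesssim(1+h)\omega_\tau,\qquad \omega_\tau(y)=\frac1\tau\int_{-\tau}^0|\phi(y+x)-\phi(y)|\,dx\lesssim1.$$

All moments of $h(Y)$ are finite by Lemma 1(b). So (17) gives $\mathcal D(\phi_\tau)\lesssim1$, and Fatou's lemma gives $\mathcal D(\phi)\lesssim1$. By (3), $\rho(x)\gtrsim x^{-2}$ on $[-1,0)$, and therefore $\|\omega_\tau\|_Y^2\lesssim\tau\mathcal D(\phi)\lesssim\tau$. Since $\omega_\tau$ is bounded, Cauchy–Schwarz now gives $\|r_\tau\|_Y^2\lesssim\tau^{1/2}$. Finally, $|\phi_\tau-\phi|\lesssim\omega_\tau$ and $|w_\tau-w|\lesssim\tau h$. ∎

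**Proof of Theorem 3.** Conditions II and III follow from boundedness and nonsingularity of $\Sigma$. Use the coordinates of Appendix B, and put $d=\hat q-q$ and $v=\hat\theta-\theta$. By Theorem 2 and (14),
$$\|d\|^2+|v|^2+\|\hat\mu-\mu\|^2=O_P(\lambda^5/n). \tag{18}$$

*Step 1: linearization.* Equation (6) says that $\mathcal K_\delta\hat q=\hat q+\delta(\hat q-\hat M\hat\theta)$. Apply $\Phi$ to both sides and integrate over $[0,1]$. By (15) and Taylor's formula,
$$\int\{(\hat q-\hat M\hat\theta)\phi(\hat q)-\mathcal S\phi(\hat q)\}=O_P(\|\phi\|_{C^3}/n).$$
Subtract (16) and expand around $(q,\theta,M)$:
$$\langle d,\{(1-\mathcal L)\phi\}(q)\rangle=\langle Mv+(\hat M-M)\theta,\phi(q)\rangle+O_P(\|\phi\|_{C^3}\lambda^6/n). \tag{19}$$
All remainders but one are bounded directly by (18). The exception is at most $K\|\phi\|_{C^3}\int|\bar\epsilon(q)|\min(d^2,|d|)$. Between the extreme knots, $|\bar\epsilon(q)|\lesssim\lambda$ by (10). Outside them, its $L^2$ norm is $O(1/n)$. So this term also has the stated order.

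Apply Lemma 3 to each coordinate of $w(y)=E(X\mid Y=y)$, with $\tau=n^{-1/10}$. Write $g=\phi(q)$ and $g_n=\phi_\tau(q)$ for the resulting vector functions, and put $\Gamma=\int g\mu^T$. Both $\tau^{-3}\lambda^6/n$ and $\tau^{1/4}(\lambda^5/n)^{1/2}$ are $o(n^{-1/2})$. Thus (19) gives
$$M^*d=\Gamma v+\int g_n(\hat\mu-\mu)^T\theta+o_P(n^{-1/2}).$$
Expand $\hat\Sigma\hat\theta=\hat M^*\hat q$ and substitute:
$$(I-\Gamma)v=\int q(\hat\mu-\mu)+\int g_n(\hat\mu-\mu)^T\theta-(\hat\Sigma-I)\theta+o_P(n^{-1/2}). \tag{20}$$
For a vector $a$, apply (17) to $a^T\phi_\tau$ and let $\tau\to0$. This gives $\|a^Tg\|\le\|Ma\|$. So $\|\Gamma\|\le1-c$ by Lemma 1(a), and $I-\Gamma$ is invertible.

*Step 2: the central limit theorem.* For $\psi\in L^2[0,1]$, put $Z_n(\psi)=\sqrt n\int\psi(\tilde\mu-\mu)$. In the bounded case, Lemmas 1(e) and 2 improve (13) to $\|\gamma\|^2=O_P(1/n)$. Also $E(|\int\psi\xi|^2\mid\mathcal T)\lesssim\max_iw_i\|\psi\|^2$. Therefore
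$$Z_n(\psi)=O_P(\|\psi\|),\quad\text{uniformly over deterministic }\psi. \tag{21}$$

If $\psi\in C_c^2(0,1)$, then
$$\int\psi\tilde\mu=\sum_i\Delta_i\frac{\hat S(U_i-)}{R(U_i)}(V_i-\bar V)\psi\{\hat F(U_i)\}+O_P(1/n).$$
With probability tending to one, only times in a fixed interval $[0,u_1]$ with $u_1<1$ contribute. There the at-risk probability is bounded below. The sum is thus a Hadamard differentiable function of $\bar V$ and of bounded empirical processes indexed by half-lines. By the functional delta method (van der Vaart, 1998, Chapter 20), $Z_n(\psi)$ is asymptotically linear.

Hence finitely many such $Z_n(\psi)$ and $\sqrt n(\hat\Sigma-I)$ have a joint centered normal limit. By (21) and density, this extends to all $\psi\in L^2[0,1]$.

The projections $\Pi$ converge strongly to the identity. So $\Pi q\to q$ and $\Pi g_n\to g$ in $L^2$. By Lemma 1(c) and (21), $\sqrt n$ times the two integrals in (20) can be replaced by fixed linear functions of $Z_n(q)$ and the $Z_n(g_j)$, where $g_j$ are the coordinates of $g$. This proves asymptotic normality.

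*Step 3: nondegeneracy.* The bounds in (20) and (21) depend only on the constants in the assumptions. So $\sqrt n(\hat\theta-\theta)$ is asymptotically tight, uniformly over such models.

Suppose the limiting variance vanished in a unit direction $a$. Replace $\theta$ by $\theta+ta/\sqrt n$. Keep $H$, the laws of $X$ and $C$, and the law of the replicates given $(X,T)$. These alternatives satisfy the assumptions with common constants for large $n$. They are contiguous, since $f$ has finite Fisher information. Under them, the scaled estimation error in direction $a$ would converge to $-t$. For large $t$ this contradicts uniform tightness. ∎

### Appendix D: General Censoring

**Proof of the upper bound in Theorem 4.** The Padé remainder formula (Baker and Graves-Morris, 1996) is
$$P(-x)e^x-P(x)=\frac{(-1)^kx^{2k+1}}{(2k)!}\int_0^1t^k(1-t)^ke^{tx}\,dt.$$
On $|x|\le2\sqrt p$ this is at most $\varepsilon_m=(K/m)^{2m}$ in absolute value. Also $a_l\le2^{-l}/l!$, with equality in the limit $k\to\infty$. So $P(x)\to e^{x/2}$ uniformly on this range, and $P$ is bounded below by a positive constant once $m$ is large. For bounded $m$ the claimed bound is trivial.

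The function $\Psi_n$ is a polynomial in $b$. Its coefficients are $a_la_{l'}$ times tensor-valued U-statistics, whose kernels have Euclidean norm at most $K^{l+l'+1}$. Each U-statistic has root mean squared error at most $2K^{l+l'+1}n^{-1/2}$. Summing over $l,l'$ gives, uniformly in $m$,
$$E\sup_{|b|\le2}|\Psi_n(b)-E\Psi_n(b)|\lesssim n^{-1/2}.$$

Given $(X_i,T_i,C_i)$, the variables $\hat P_i(b)$ and $W_{im}\hat P_i(b)$ have means $P(b^TX_i)$ and $X_iP(b^TX_i)$. Put $A_t(x)=\Pr(\tilde T\ge t\mid X=x)P(-b^Tx)e^{b^Tx}$, and let $X'$ be an independent copy of $X$. Using the event intensity and the Padé formula, and then symmetrizing, we get $E\Psi_n=\Psi+O(\varepsilon_m)$, where
$$\Psi(b)=\frac12\int_0^1E\big[A_t(X)A_t(X')(X-X')\{e^{(\beta-b)^TX}-e^{(\beta-b)^TX'}\}\big]\,d\Lambda(t).$$
The weights $A_t$ are bounded below. Hence $\Psi(\beta)=0$ and $(\beta-b)^T\Psi(b)\gtrsim|\beta-b|^2$. It follows that
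$$|\hat\beta-\beta|\lesssim|\Psi(\hat\beta)|\le2\sup_{|b|\le2}|\Psi_n(b)-\Psi(b)|.$$
Taking expectations gives the bound. ∎

The lower bounds use the standard method of moment matching.

**Lemma 4.** *There is an absolute constant $K_0$ with the following property. For integers $m,J\ge1$, put $\beta=1+K_0^{-mJ}m^{-m(J+1)}$. Then there is a density $\pi$ on $[0,1]$, with $1/2\le\pi\le3/2$, such that*
$$\int_0^1x^le^{j\beta x}\pi(x)\,dx=\int_0^1x^le^{jx}\,dx\qquad(0\le l\le m,\ 0\le j\le J).$$

**Proof.** Let $1\le\beta\le2$ and $g=\sum_{j=0}^JP_j(x)e^{j\beta x}$, where $\deg P_j\le m$. Write $|P|_1$ for the sum of the absolute coefficients of $P$. We first show that
$$|P_j|_1\le K^{mJ}m^{m(J+1)}\|g\|_{L^1[0,1]}. \tag{22}$$

Let $\mathsf T$ be translation by $s=1/\{2(m+1)J\}$. Put $\nabla=(\mathsf T-1)/s$ and $z_i=e^{i\beta s}\le2$. The operator $\prod_{i\ne j}(\mathsf T-z_i)^{m+1}$ annihilates every block of $g$ except the $j$th. It maps $g$ to
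$$e^{j\beta x}\prod_{i\ne j}(z_j-z_i)^{m+1}\prod_{i\ne j}(1+c_i\nabla)^{m+1}P_j,\qquad c_i=\frac{sz_j}{z_j-z_i}.$$
The $L^1[0,1/2]$ norm of this function is at most $3^{(m+1)J}\|g\|_{L^1[0,1]}$. Three estimates now give (22).

- Since $|z_j-z_i|\ge|j-i|s$, we have $|c_i|\le2$ and $\prod_{i\ne j}|z_j-z_i|\ge s^Jj!(J-j)!\ge(Km)^{-J}$.
- On polynomials of degree at most $m$, we have $\nabla^{m+1}=0$ and $|\nabla P|_1\le2m|P|_1$. For $l\le m$, the coefficient of $\nabla^l$ in $\prod_{i\ne j}(1+c_i\nabla)^{-m-1}$ is at most $2^l\binom{(m+1)J+l-1}{l}\le K^{mJ}$ in absolute value. So this inverse has norm at most $K^{mJ}m^m$.
- Expansion in Legendre polynomials gives $|P|_1\le K^m\|P\|_{L^1[0,1/2]}$.

By (22), the linear functional $g\mapsto\sum_j\int_0^1P_j(x)(e^{jx}-e^{j\beta x})\,dx$ has norm at most $(\beta-1)K^{mJ}m^{m(J+1)}$ with respect to $L^1[0,1]$. This is at most $1/2$ for the stated $\beta$, if $K_0$ is large. By the Hahn–Banach theorem, the functional is integration against some $\omega$ with $|\omega|\le1/2$. Take $\pi=1+\omega$. The case $j=l=0$ shows that $\pi$ integrates to one. ∎

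**Proof of the lower bounds in Theorem 4.** The term $n^{-1/2}$ is the parametric lower bound for exactly observed covariates.

For the other bounds it suffices to take $p=1$, since independent uniform coordinates with zero coefficients can be appended and observed exactly. Let $\Lambda(t)=t$. Given $(X,T,C)$, let the replicates be independent Bernoulli$(X)$ variables. The conditional probability of a replicate pattern $w$ is then a polynomial $B_w(X)$ of degree $m$. We compare coefficient $1$ and uniform $X$ with the pair $(\beta,\pi)$ from Lemma 4.

(a) Take $J=1$. In a model with coefficient $b$, let the censoring hazard be $8-e^{bX}>0$. Then $\tilde T$ is exponential with rate 8 and is independent of $(\Delta,W)$. The law of $(\Delta,W)$ is determined by
$$\Pr(W=w)=EB_w(X),\qquad \Pr(\Delta=1,W=w)=E\{B_w(X)e^{bX}\}/8.$$
By Lemma 4, these agree in the two models. Both models belong to the class, and their coefficients differ by $K_0^{-m}m^{-2m}$. This proves nonidentification and the lower bound.

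(b) Take $C\equiv1$ and $J=\lceil2\log n/\log\log n\rceil$. The observed law is given by the subdensities $E\{B_w(X)e^{bX}\exp(-te^{bX})\}$ for $t\le1$, and by the masses $E\{B_w(X)\exp(-e^{bX})\}$. Expand the outer exponential to degree $J-1$. All retained terms agree by Lemma 4, and the remainder is at most $e^{2J}/J!$.

Since $\sum_wB_w=1$, the total variation distance between the two samples is at most $Kne^{2J}/J!$. This tends to zero, because $J!=n^{2+o(1)}$ and $e^{2J}=n^{o(1)}$. The coefficients differ by at least $e^{-K_mJ}$. The two-point testing bound completes the proof. ∎
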